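\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{An elementary classification of reflexible regular Cayley maps
for dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kov\'acs and Kwon
that classifies the reflexible regular Cayley maps for dihedral groups.
\end{abstract}

\section{Introduction}

Let $X$ be an inverse-closed generating set of a finite group $D$ with
$1\notin X$, and let $p=(x_0,\ldots,x_{d-1})$ be a cyclic ordering of $X$.
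Subscripts are read in $\ZZ_d$, and $c(k)$ is defined by $x_{c(k)}=x_k^{-1}$.
The \emph{Cayley map} $CM(D,X,p)$, of \emph{valency} $d$, has vertex set $D$
and an \emph{arc} $(g,k)$ from $g$ to $gx_k$ for each $g\in D$ and
$k\in\ZZ_d$. Its embedding in an oriented surface is encoded by the
\emph{rotation} $(g,k)\mapsto(g,k+1)$ and the \emph{reversal}
$(g,k)\mapsto(gx_k,c(k))$.

An \emph{automorphism} of the map is a permutation of the arcs that commutes
with the reversal and either centralizes or inverts the rotation. Accordingly,
it \emph{preserves} or \emph{reverses} orientation. The map is \emph{regular}
if the orientation-preserving automorphisms are transitive on arcs, and
\emph{reflexible} if, moreover, some automorphism reverses orientation. Cayley
maps are \emph{equivalent} if a group isomorphism carries one cyclic ordering
to the other; they are then isomorphic.

Conder and Tucker \cite{CT} determined the regular Cayley maps for cyclic
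groups, and Conder, Kwon and \v Sir\'a\v n \cite{CKS} studied reflexibility for
abelian groups. For the dihedral groups
$D_n=\gen{a,b\mid a^n=b^2=(ab)^2=1}$, $n\ge2$, Wang and Feng \cite{WF} found
the balanced regular maps, Kov\'acs, Maru\v si\v c and Muzychuk \cite{KMM}
treated odd $n$, and Kov\'acs and Kwon \cite{KK} proved the following.

\begin{theorem}\label{main}
Let $\M$ be a reflexible regular Cayley map of valency $d$ for $D_n$. Then $\M$
is isomorphic to $CM(D_n,X,p)$, where $p$ is as follows and $X$ is its set of
entries. If $d=2$, then $p=(b,ab)$. If $d=3$, then $n=2$ and $p=(b,ab,a)$, or
$n=3$ and $p=(b,ab,a^2b)$, or $n=4$ and $p=(b,a,a^{-1})$. If $d\ge4$, then the
map is one of the maps $\M_i=CM(D_n,X_i,p_i)$ given by:
\begin{enumerate}[\rm(1)]
\item $p_1=(b,ab,a^{1+\ell}b,\ldots,a^{1+\ell+\cdots+\ell^{d-2}}b)$, where
$\ell^2\equiv1\pmod n$ and $d$ is the least positive integer with
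$1+\ell+\cdots+\ell^{d-1}\equiv0\pmod n$;
\item $p_2=(b,a,a^2b,a^3,a^4b,\ldots,a^{n-2}b,a^{n-1})$, where $n$ is even;
\item $p_3=(b,a,a^{m+2}b,a^3,a^4b,\ldots,a^{m-2}b,a^{n-1})$, where $n=2m$ and
$8\mid n$;
\item $p_4=(a^{-1},a,b,a^2b)$, where $3\mid n$;
\item $p_5=(a^{-1},a,b,a^{m+1},a^{m-1},a^{m+2}b)$, where $n=2m=8k+4$, $k\ge1$;
\item $p_6=(b,a^{m-2}b,a,a^{-2}b,a^mb,a^{-1})$, where $n=2m=4k+2$, $k\ge1$.
\end{enumerate}
Conversely, each of these maps is regular and reflexible.
\end{theorem}

The difficult step in \cite{KK} is to find an orientation-reversing
automorphism of the map that is also an automorphism of $D_n$. It is obtained
there by showing that $X\cap\gen a$, if non-empty, contains a generator of
$\gen a$. That argument is an induction over quotient maps. It relies on the
classification for odd $n$ \cite{KMM}, on the classification of core-free maps
and a bound for the kernel of the power function \cite{KK16}, and on a theorem
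about skew-morphisms of cyclic groups \cite{KN}. All regular Cayley maps and
all skew-morphisms of $D_n$ have since been classified \cite{KK21,HKK}, but
this is a much longer route to Theorem~\ref{main}.

The proof below uses none of these results. The existence of the reflection is
due to Kov\'acs and Kwon, as is the plan of examining the generators near its
axis. What is new is, first, a direct derivation of the reflection from the
fact that $D_n$ has index at most $2$ in the normalizer of $\gen x$ for each
$x\in X\cap\gen a$ (Lemma~\ref{key}). Second, a remark on arithmetic
progressions (Lemma~\ref{AP}) and a single relation (Lemma~\ref{s1}) replace
most of the case analysis. As in \cite{CJT,CT}, we compute in the automorphism
group of the map and not with skew-morphisms.

\section{Preliminaries}

Write $D=D_n$, $A=\gen a$, $B=Ab$ and $\M=CM(D,X,p)$. The elements of $B$ are
involutions, and $A$ has at most one subgroup of any given order. If $n\ge3$,
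every subgroup of $A$ is characteristic in $D$. Up to equivalence, we may
rename any generator of $A$ as $a$ and any element of $B$ as $b$. Permutations
are composed from right to left, and $|g|$ is the order of $g$.

Let $G$ be the group of orientation-preserving automorphisms of $\M$. By
connectedness, an element of $G$ is determined by the image of one arc. We
regard $D$ as a subgroup of $G$, acting by left multiplication. The following
criterion is standard; compare \cite{RSJTW} and \cite[Section~3]{KK16}.

\begin{lemma}\label{crit}
The map $\M$ is regular if and only if some group containing $D$ has elements
$\rho,\lambda$ such that $|\rho|=d$, $D\cap\gen\rho=1$ and
\begin{equation}\label{xk}
x_k=\rho^k\lambda\rho^{-c(k)}\qquad(k\in\ZZ_d).
\end{equation}
\end{lemma}

\begin{proof}
If $\M$ is regular, take $\rho\in G$ sending each arc $(1,k)$ to $(1,k+1)$, and
take the involution $\lambda\in G$ that reverses $(1,0)$. Both sides of
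\eqref{xk} send $(1,c(k))$ to the reverse of $(1,k)$.

Conversely, identify the arc $(g,k)$ with $g\rho^k$. By \eqref{xk}, the
rotation and the reversal become right multiplication by $\rho$ and $\lambda$.
So the set of arcs is the group $\gen{\rho,\lambda}$, whose left
multiplications are transitive and commute with both.
\end{proof}

Until the end of Section~3, $\M$ is regular and reflexible, $n,d\ge3$, and
$\rho,\lambda\in G$ are as in the first half of this proof. Thus
$G=D\gen\rho$. There is an orientation-reversing automorphism $\tau_0$ fixing
the arc $(1,0)$. Comparing images of this arc shows that $\tau_0$ is an
involution that inverts $\rho$ and centralizes $\lambda$. Put
$\tau_s=\rho^s\tau_0$. From \eqref{xk} we get
\begin{align}
x_ix_j^{-1}&=\rho^i\lambda\rho^{c(j)-c(i)}\lambda\rho^{-j},\label{quot}\\
\tau_sx_k\tau_s&=\rho^{s-k}\lambda\rho^{c(k)-s}.\label{refl}
\end{align}

\begin{lemma}\label{basic}
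\begin{enumerate}[\rm(1)]
\item If $\rho^t$ commutes with some $x_k$, then $\rho^t=1$.
\item If a cyclic subgroup $H$ is normalized by $\rho^t$ and by some $\tau_s$,
then $\rho^{2t}$ centralizes $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $\rho^tx_k$ and $x_k\rho^t$ send the vertex $1$ to $x_{k+t}$
and $x_k$, respectively. (2) The group $\Aut(H)$ is abelian, and
$\rho^{2t}=\rho^t\tau_s\rho^{-t}\tau_s$ is a commutator.
\end{proof}

\section{The partially inverting reflection}

The statement of the next lemma appears after Corollary~3.4 of \cite{KK}.

\begin{lemma}\label{key}
There is an $s\in\ZZ_d$ such that $i+c(i)=s$ whenever $x_i\in A$.
\end{lemma}

\begin{proof}
For $x_i\in A$, put $\psi_i=\tau_{i+c(i)}$. By \eqref{refl}, $\psi_i$ inverts
$x_i$. So if $\rho^t$ normalizes $\gen{x_i}$, then $\rho^{2t}=1$ by
Lemma~\ref{basic}. Hence $N_G(\gen{x_i})$ contains $D$ with index at most $2$,
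and therefore normalizes $D$ and $A$. It follows that
\[
N_G(\gen{x_i})=N_G(A)=:P\qquad\text{for every }x_i\in A.
\]
In particular, $\psi_i$ normalizes $P$. Since $|P/A|\le4$, the derived
subgroups satisfy $\gen{a^2}=D'\le P'\le A$. So $\psi_i$ normalizes the cyclic
group $A_i=P'\gen{x_i}$, which is either $\gen{a^2}$ or $A$.

Now let $x_i,x_j\in A$, with $A_j\le A_i$ say. Then $\psi_i$ and $\psi_j$ both
normalize $\gen{x_j}$, so $z=\psi_i\psi_j$ lies in $P\cap\gen\rho$. We must
show that $z=1$. Suppose not. As $z$ normalizes $A$, there is an integer $e$
with $gzg^{-1}z^{-1}=g^e$ for all $g\in A$. By \eqref{xk},
\[
x_k^e=\rho^k(\lambda z\lambda z^{-1})\rho^{-k}\qquad(k=i,j).
\]
So $x_i^e$ and $x_j^e$ have the same order, and it exceeds $1$ by
Lemma~\ref{basic}(1). Let $q$ be a prime dividing this order, and let
$Q_i,Q_j$ be the Sylow $q$-subgroups of $\gen{x_i},\gen{x_j}$. Their images
under $g\mapsto g^e$ are non-trivial and of equal order. Hence $|Q_i|=|Q_j|$,
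and so $Q_i=Q_j$. Both $\psi_i$ and $\psi_j$ invert this group, so $z$
centralizes it. But then its image under $g\mapsto g^e$ is trivial, a
contradiction.
\end{proof}

Call the coset $Ax_k\in\{A,B\}$ the \emph{type} of $k$. We now know that
\begin{equation}\label{c}
c(k)=s-k\ \text{ if $k$ has type $A$},\qquad
c(k)=k\ \text{ if $k$ has type $B$}.
\end{equation}
The next proof uses the fact that conjugate subgroups of $A$ coincide, in the
manner of \cite[Corollary~4.2]{KK16}.

\begin{lemma}\label{AP}
Suppose that $k-t$, $k$ and $k+t$ have the same type, and put
$g=x_{k+t}x_k^{-1}\in A$. Then $\rho^t$ normalizes $\gen g$, and
\[
x_{k+(j+1)t}=(\rho^{jt}g\rho^{-jt})\,x_{k+jt}\qquad(j\in\ZZ).
\]
In particular, every $x_{k+jt}$ lies in $\gen gx_k$.
\end{lemma}

\begin{proof}
By \eqref{quot} and \eqref{c}, $\rho^{-t}g\rho^t=x_kx_{k-t}^{-1}$. This is an
element of $A$ of order $|g|$, so it generates $\gen g$. Hence
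$\rho^{jt}g\rho^{-jt}$ is left multiplication by an element of $\gen g$. It
sends the vertex $x_{k+jt}$ to $x_{k+(j+1)t}$.
\end{proof}

\begin{cor}\label{axis}
Suppose that $X\cap A\neq\emptyset$, and put $\psi=\tau_s$.
\begin{enumerate}[\rm(1)]
\item The subscripts $k$ and $s-k$ have the same type, and
$\psi x_k\psi=x_{s-k}$. Hence $\psi$ normalizes $D$ and every subgroup of $A$.
\item No three consecutive subscripts have the same type.
\item The subscripts can be shifted so that either $s=1$, or else $s=0$, $d$ is
even and $x_0\in B$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \eqref{c}, the involution $k\mapsto s-k$ preserves type $A$, and hence
also type $B$. Now use \eqref{refl}.

(2) Otherwise all subscripts have the same type by Lemma~\ref{AP}, whereas $X$
meets both $A$ and $B$.

(3) Replacing $x_k$ by $x_{k+t}$ replaces $s$ by $s-2t$. If $s=1$ cannot be
reached, then $d$ is even and $s=0$ can be. Then $x_0$ and $x_{d/2}$ are
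distinct involutions, so one of them lies in $B$. Shift by $d/2$ if necessary.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If $d=2$, then $\M$ is a $2n$-cycle on the sphere, and so is the map with
$p=(b,ab)$. If $n=2$ and $d=3$, then $X=D\setminus\{1\}$, and its two cyclic
orderings are equivalent. Lemma~\ref{exist} proves the converse part of the
theorem. By Corollary~\ref{axis}(3), the three lemmas after it cover all cases
with $n,d\ge3$.

We construct $\M_4$, $\M_5$ and $\M_6$ as parallel products, in the sense of
Wilson \cite{W}, of a polygon with the octahedron, the cube and the
tetrahedron. For $\M_2$ and $\M_3$, which embed $K_{n,n}$, we use a wreath
product, as is usual for such maps; compare \cite{KMM,KwK}.

\begin{lemma}\label{exist}
Every map listed in Theorem~\ref{main} is regular and reflexible.
\end{lemma}

\begin{proof}
The maps with $p=(b,ab)$ and $p=(b,ab,a^2b)$ are instances of $\M_1$, with
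$\ell=-1$ and $\ell=1$. So is $\M_2$ for $n=2$, up to equivalence.

\medskip\noindent\emph{Reflections.}
Let $\beta\in\Aut(D)$ invert $a$ and send $b$ to $ab$, $b$, $b$, $a^2b$,
$a^{m+2}b$, $a^{m-2}b$ for $\M_1,\ldots,\M_6$, respectively. For $(b,ab,a)$ take
$\beta(b)=ab$, and for $(b,a,a^{-1})$ take $\beta(b)=b$. In each case $\beta$
reverses the cycle $p$, and so induces an orientation-reversing automorphism.
For $\M_1$ this holds because $p_1$ and $\beta$ act on the exponent of $a^jb$
by $j\mapsto\ell j+1$ and $j\mapsto1-j$, and $\ell^2\equiv1\pmod n$. The other
cases are immediate. It remains to prove regularity.

\medskip\noindent\emph{The map $\M_1$.}
The automorphism $a\mapsto a^\ell$, $b\mapsto ab$ of $D$ sends each $x_k$ to
$x_{k+1}$. With $D$, it generates an arc-transitive subgroup of $G$.

\medskip\noindent\emph{The maps $\M_4,\M_5,\M_6$ and the other two cubic maps.}
Each row below gives elements of $S_4$ that satisfy Lemma~\ref{crit} for the
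group $\bar D=\gen{\bar a,\bar b}$ and the cycle $\bar p$. The last two rows are
the two cubic maps, up to equivalence.
\[
\begin{array}{c|c|cccc}
\bar D&\bar p&\bar\rho&\bar\lambda&\bar a&\bar b\\ \hline
D_3&(\bar a^{-1},\bar a,\bar b,\bar a^2\bar b)&(1234)&(34)&(123)&(12)\\
D_4&(\bar a^{-1},\bar a,\bar b)&(123)&(34)&(1234)&(24)\\
D_2&(\bar b,\bar a\bar b,\bar a)&(123)&(12)(34)&(13)(24)&(12)(34)
\end{array}
\]
Use these rows for $\M_4,\M_5,\M_6$, respectively. Let $u,v$ be involutions
whose product $r=uv$ has order $n$, $n/4$, $n/2$, respectively. In
$S_4\times\gen{u,v}$ put
\[
\rho=(\bar\rho,u),\qquad\lambda=(\bar\lambda,v),\qquad
a=(\bar a,r^{\pm1}),\qquad b=(\bar b,v),
\]
with the minus sign for $\M_6$ only. Then $|a|=n$, $\gen{a,b}\cong D_n$ and
$|\rho|=d$. The first coordinates of $p_i$ run through $\bar p$ once or twice,
so \eqref{xk} holds in the first coordinate. The second coordinates are
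\[
(r^{-1},r,v,r^2v),\qquad(r^{-1},r,v,r,r^{-1},r^2v),\qquad
(v,r^2v,r^{-1},r^2v,v,r),
\]
while $c$ is $(0\,1)$, $(0\,1)(3\,4)$, $(2\,5)$, respectively. As $r^2v=uvu$,
the entry in position $k$ is always $u^kvu^{-c(k)}$. This proves \eqref{xk}.
Finally, $\bar D\cap\gen{\bar\rho}=1$, so a non-trivial element of
$D\cap\gen\rho$ would be $(1,u)$. Its second coordinate would put it in $B$,
but no element of $B$ has trivial first coordinate.

\medskip\noindent\emph{The maps $\M_2,\M_3$ with $n=2m\ge4$.}
Put $\delta=0$ for $\M_2$ and $\delta=m$ for $\M_3$, so that $4\mid\delta$ and
$n\mid2\delta$. Here $x_{2j}=a^{(2+\delta)j}b$, $x_{2j+1}=a^{2j+1}$ and
$c(k)=(-1)^kk$. On $\ZZ_n$ define
\[
T(j)=j+1,\qquad F(j)=-j+\delta j(j-1)/2.
\]
Modulo $n$, the last term depends only on $j$ modulo $4$. Substitution gives
\[
F^2(j)=(1+\delta)j,\qquad(TF)^2=1,\qquad FT^4=T^{-4}F.
\]
Hence $F^4=F^n=1$ and $F^2T=T^{1+\delta}F^2$. In $\Sym(\ZZ_n)\wr\gen\lambda$,
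where the involution $\lambda$ interchanges the two coordinates, put
$\rho=(T,F)$, $b=\lambda$ and $a=\rho\lambda\rho$. Then $|\rho|=n$, the element
$ab=(TF,FT)$ is an involution, and
\[
a^2=(E,E^{-1}),\qquad a^4=(T^4,T^{-4}),\qquad
\text{where }E=TF^2T=T^{2+\delta}F^2.
\]
Since $E^i=T^{(2+\delta)i}F^{2i}$, the permutation $E$ has order $m$, preserves
parity, and has no non-trivial power fixing $0$. So $\gen{a,b}\cong D_n$. An
element of $D\cap\gen\rho$ has the form $a^{2i}$ or $a^{2i}ab$, and its second
coordinate, $E^{-i}$ or $E^{-i}FT$, fixes $0$. As $FT(0)$ is odd, the element
is trivial.

Equation \eqref{xk} holds for $k=-1,0,1$ by definition, and for $k=2$ because
$a^{2+\delta}=(T^2F^2,F^2T^{-2})=\rho^2\lambda\rho^{-2}\lambda$. Replacing $k$
by $k+4$ multiplies $x_k$ on the left by $a^4$. As $\rho^4=(T^4,1)$, it
multiplies the right side of \eqref{xk} on the left by
\[
\rho^{k+4}\lambda\rho^{-4(-1)^k}\lambda\rho^{-k}
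=\bigl(T^4,\,F^kT^{-4(-1)^k}F^{-k}\bigr)=a^4.
\]
So \eqref{xk} holds for all $k$.
\end{proof}

From now on, $\M$ is again regular and reflexible, with $n,d\ge3$.

\begin{lemma}\label{bal}
If $X\subseteq B$, then $\M$ is equivalent to $\M_1$. If also $d=3$, then $n=3$
and we may take $p=(b,ab,a^2b)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{AP} with $k=0$, $t=1$ and $g=x_1x_0$. Since
$X\subseteq\gen gx_0$ generates $D$, we may take $g=a$ and $x_0=b$. Writing
$\rho a\rho^{-1}=a^\ell$, we have $x_{j+1}=a^{\ell^j}x_j$. By \eqref{refl},
$\tau_1$ interchanges $x_0$ and $x_1$, so it inverts $a$. Hence
$\ell^2\equiv1\pmod n$ by Lemma~\ref{basic}(2), and $p=p_1$. If $d=3$, then
$1+\ell+\ell^2\equiv0$ gives $\ell\equiv-2$, so $n=3$ and $\ell\equiv1$.
\end{proof}

\begin{lemma}\label{s1}
If $X\cap A\ne\emptyset$ and $s=1$, then $\M$ is equivalent to $\M_4$, $\M_5$,
$\M_6$ or the map with $n=4$ and $p=(b,a,a^{-1})$.
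\end{lemma}

\begin{proof}
By Corollary~\ref{axis}, the subscripts $0,1$ have one type and $-1,2$ have the
other. Also, $3$ and $-2$ have the same type. Put $\varepsilon=1$ if $x_0\in B$
and $\varepsilon=-1$ if $x_0\in A$. The element
$\sigma=\lambda\rho^\varepsilon\lambda$ fixes the vertex $x_0$, and
\eqref{quot} and \eqref{c} give
\[
x_1x_0^{-1}=\rho\sigma^{-1},\qquad x_2x_0^{-1}=\rho^2\sigma.
\]
The second element lies in $B$, so $(\rho^2\sigma)^2=1$. Hence
$x_1x_0^{-1}=\rho^3\sigma\rho^2$. This element of $D$ sends the vertex $x_{-2}$
to $x_3$, so
\begin{equation}\label{rel}
x_3x_{-2}^{-1}=x_1x_0^{-1}=\rho^3\sigma\rho^2.
\end{equation}
Comparison with \eqref{quot} yields $c(-2)-c(3)=\varepsilon$. By \eqref{c}, the
left side is $-5\varepsilon$ if $3$ has the type of $0$, and $5\varepsilon$
otherwise. So $d\mid6$ in the first case and $d\mid4$ in the second.

\medskip\noindent\emph{Case 1: $d=3$.}
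By \eqref{rel}, $g=x_1x_0^{-1}$ is the involution of $A$. If $x_0\in B$, then
$x_2=x_2^{-1}$ lies in $A$ and so equals $g$. This gives $D=\gen{g,x_0}$,
contrary to $n\ge3$. So $x_0\in A$, $g=x_1^2$ and $D=\gen{x_1,x_2}$ has order
$8$. Take $x_0=a$ and $x_2=b$ to obtain the cycle $(b,a,a^{-1})$.

\medskip\noindent\emph{Case 2: $d=4$.}
A shift by $2$ preserves $s$, so we may assume that $x_0,x_1\in A$. By
\eqref{rel}, $x_3=x_1^2x_2$. Thus we may take $x_1=a$ and $x_2=b$, and then
$p=p_4$. Since $a=\rho\lambda$, equation \eqref{xk} gives
\[
\rho a^3\rho^{-1}=\rho^2\lambda\rho\lambda\rho\lambda\rho^{-1}
=x_2x_3x_0=a^{-3}.
\]
So $\rho^2$ centralizes $a^3$. It does not centralize $a$, by
Lemma~\ref{basic}(1). Hence $3\mid n$.

\medskip\noindent\emph{Case 3: $d=6$.}
The two types are $\{0,1,3,4\}$ and $\{2,5\}$, and $c(k+3)=c(k)+3$ for all $k$.
Put $w=x_3x_0^{-1}\ne1$. By \eqref{quot},
$\rho^kw\rho^{-k}=x_{k+3}x_k^{-1}\in A$. So $\rho$ normalizes $\gen w$, as does
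$\psi$, and $\rho^2$ centralizes $w$ by Lemma~\ref{basic}(2). Thus $x_3=wx_0$,
$x_5=wx_2$ and $x_1=wx_4$. Now \eqref{rel} says that $y=x_0x_4^{-1}$ equals its
inverse. Hence $n=2m$, $y=a^m$ and
\[
p=(x_0,\ wyx_0,\ x_2,\ wx_0,\ yx_0,\ wx_2).
\]
The element $\rho^2y\rho^{-2}$ sends the vertex $x_0$ to $x_2$, so it is not in
$A$. Therefore $y\notin\gen w$, that is, $|w|$ is odd.

If $x_0\in A$, then $x_1^2=x_1x_0^{-1}=wy$. So $|x_1|=4|w|$ and
$w,y\in\gen{x_1}$. Taking $x_1=a$ and $x_2=b$, we get $n=4|w|$, $w=a^{m+2}$ and
$p=p_5$.

If $x_0\in B$, then $w=x_5x_2^{-1}=x_2^{-2}$, while $x_2\notin\gen w$ by
Lemma~\ref{basic}(1). So $|x_2|=2|w|$ and $w,y\in\gen{x_2}$. Taking $x_2=a$ and
$x_0=b$, we get $n=2|w|$ and $p=p_6$.
\end{proof}

\begin{lemma}\label{s0}
If $X\cap A\ne\emptyset$, $s=0$, $d$ is even and $x_0\in B$, then $\M$ is
equivalent to $\M_2$ or $\M_3$.
\end{lemma}

\begin{proof}
Here $x_0=\lambda$, and $x_{\pm1}\in A$ by Corollary~\ref{axis}. Moreover,
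\begin{equation}\label{four}
(\rho^i\lambda)^2=x_ix_0\ \text{ is an involution whenever }x_i\in A.
\end{equation}
Suppose that $x_2\in A$. The elements $x_1^2=\rho\lambda\rho^2\lambda\rho$ and
$x_2x_1^{-1}=\rho^2\lambda\rho\lambda\rho^{-1}$ are conjugate to
$(\rho^2\lambda)^2$ and $(\rho\lambda)^2$. So both equal the involution of $A$.
Then $x_2=x_1^3=x_{-1}$ and $d=3$, a contradiction.

Thus $-2,0,2$ have type $B$. Put $h=x_2x_0$. By Lemma~\ref{AP}, every $x_{2j}$
lies in $\gen hx_0$. By Corollary~\ref{axis}(2), every $x_{2j+1}$ lies in $A$.
Colour each edge $\{g,gx_k\}$ by the type of $k$. The colours alternate around
every vertex, and $\rho$ interchanges them at the vertex $1$. By connectedness
it does so everywhere. Hence the two monochromatic components containing $1$
have the same size:
\[
|\gen{X\cap A}|=|\gen{X\cap B}|=|\gen{h,x_0}|=2|h|.
\]
As $A$ is cyclic, $h\in\gen{X\cap A}$. Since $X$ generates $D$, it follows that
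$\gen{X\cap A}=A$. So $n=2m$ with $m=|h|$, and $\gen h=\gen{a^2}$.

Now $\psi$ inverts each element of $X\cap A$, and hence each element of $A$.
Therefore
\[
\rho^{-2}h\rho^2=x_0x_{-2}=\psi h^{-1}\psi=h.
\]
So $\rho^2$ centralizes $\gen{a^2}$, which contains $x_1x_{-1}^{-1}=x_1^2$.
Lemma~\ref{AP}, with $t=2$ and $k=0,-1$, gives $x_{2j}=h^jx_0$ and
$x_{2j+1}=x_1^{2j+1}$. Thus $d=n$, and we may take $x_1=a$ and $x_0=b$. Finally,
\eqref{xk} and \eqref{four} give
\[
a^4h^{-2}=x_3x_{-2}x_{-1}x_2=\rho^2(\rho\lambda)^4\rho^{-2}=1.
\]
Either $h=a^2$ and $p=p_2$, or $h=a^{m+2}$. In the latter case $|h|=m$ means
that $\gcd(m+2,2m)=2$, which forces $4\mid m$, and $p=p_3$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
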